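\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\W}{\mathcal W}
\newcommand{\E}{\mathcal E}

\begin{document}

\title{Kinetic behavior below the sandpile threshold in discrete water-wave turbulence.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\bf Abstract:}
The sandpile model for gravity waves in a basin $N$ wavelengths wide switches off nonlinear transfer when the relative resonance broadening $\Gamma$ falls below the grid spacing $1/N$. We prove that the lattice reproduces the continuum resonances down to $\Gamma=N^{-2+\beta}$, for every $\beta>0$. A typical pair of modes has the continuum number of quasi-resonant partners, with a square-root error for smooth weights, and the exponent $2$ is optimal for this property. In the same range the lattice collision sum converges to Hasselmann's integral, and bounded solutions of the lattice kinetic equation converge to the solution of Hasselmann's equation on a fixed band of wavenumbers. With the usual dimensional estimate for $\Gamma$, the critical steepness drops from $N^{-1/4}$ to at most $N^{-1/2+o(1)}$, and the critical spectrum $\omega^{-10}$ is replaced by an upper bound of the form $\omega^{-11}$.

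\section{Introduction}

Whether a basin is large enough for kinetic theory is usually decided by comparing the broadening of resonances with the spacing of the Fourier grid. Nazarenko \cite{naz} built this comparison into a sandpile model. For wavelength $\lambda$ and basin size $L$ he obtained the critical steepness $\alpha_c\sim(\lambda/L)^{1/4}$ and the critical waveaction spectrum $\omega^{-10}$. Below we arrive at the estimate (\ref{new}), in which the exponent $1/4$ becomes $1/2$. In his example of one-meter waves of steepness $0.1$, and with constants of order one ignored, the required basin shrinks from 10 km to 100 m.

Let $N=L/\lambda$, and let $\Gamma$ be the broadening relative to the wave frequency. The condition $\Gamma\gg1/N$ has remained the standard criterion for the kinetic regime \cite{ln,es}. Exact and approximate resonances of gravity waves at smaller widths have been studied algebraically and numerically \cite{ty,lnp,kart,zp}. It was seen in \cite{lnp} that quasi-resonances appear far below the grid spacing, but the sandpile model assumes that they are too depleted to matter.

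On the mathematical side, lattice sums can be replaced by integrals for $\Gamma\gg1/N$ by Poisson summation. The recent theory of finite-lattice kinetic equations in \cite{lpv} also takes the box at least as large as the inverse width. Smaller widths have been reached for the quadratic Schr\"odinger dispersion on generic tori in dimension three and higher, using the arithmetic of quadratic forms \cite{bghs}. That work identifies the mean level spacing as the natural limit. For water waves we know of no published justification of the collision integral below the grid spacing.

We prove the following for widths down to $N^{-2+\beta}$.
\begin{itemize}
\item Almost every pair of modes has the number of quasi-resonant partners that the continuum predicts. This fails for every pair once $\Gamma\ll N^{-2}/\log N$ (Theorem \ref{pairs} and Corollary \ref{sharp}).
\item The lattice collision sum converges to the collision integral, in the mean over modes and at a power rate (Theorem \ref{sum}).
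\item The forced lattice kinetic equation, with a fixed cap on the spectrum, follows Hasselmann's equation and does not freeze (Theorem \ref{evol}).
\end{itemize}

The one deep input is the decoupling theorem of Bourgain and Demeter \cite{bd}. Its use for waves on tori is due to them. Schippa \cite{sch} applied it to non-quadratic dispersion laws and at intermediate scales. Estimates of that kind bound the number of quartets from above. To obtain asymptotics, we stop the decoupling at the scale where a wave packet has just spread over the basin, and use the dispersive decay of each packet. The same limiting exponent occurs in Huang's theorem on rational points near hypersurfaces \cite{huang}. For a homogeneous dispersion law that theorem bears on the total number of quartets near the nondegenerate parts of the resonant manifold, but it does not resolve individual pairs.

\section{Kinetic description of waves on an infinite surface.}

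We choose units in which gravity and a typical wavenumber equal one. The dispersion law $\omega$ is smooth on $\R^2\setminus\{0\}$, and we use only two of its properties:
\begin{equation}
\det\nabla^2\omega\ne0,\qquad \nabla\omega\ \text{is one-to-one}.
\label{hyp}
\end{equation}
For a radial law both follow from $\omega'>0>\omega''$. This covers deep water, $\omega=|k|^{1/2}$. It also covers any finite depth, because for $\omega^2=k\tanh k$ and $y=\tanh k$,
\[
4\omega^3\omega''=-\big(y-k(1-y^2)\big)^2-4k^2y^2(1-y^2)<0 .
\]

Fix a band $A=\{k_-\le|k|\le k_+\}$ with $0<k_-<k_+$. Fix also a slightly larger band $A'$ and a smooth $\chi$ with $1_A\le\chi\le1_{A'}$. Since $A$ is arbitrary, every estimate proved for $A$ is also available for $A'$. By (\ref{hyp}) and compactness,
\begin{equation}
|\nabla\omega(k)-\nabla\omega(k')|\asymp|k-k'|\qquad(k,k'\in A').
\label{bilip}
\end{equation}
Implicit constants may depend on $\omega$, the bands and the exponents $\eps,\beta>0$, but never on $N$ or $\Gamma$. The exponent $\eps$ is arbitrarily small and may change from line to line.

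Write $k_4=k_1+k_2-k_3$, $\omega_j=\omega(k_j)$, $n_j=n(k_j)$ and
\[
\Omega=\omega_1+\omega_2-\omega_3-\omega_4,\qquad
F[n]=n_3n_4(n_1+n_2)-n_1n_2(n_3+n_4).
\]
Hasselmann's collision integral \cite{hass}, restricted to the band, is
\begin{equation}
Q[n](k_1)=\iint\W(k_1,k_2,k_3)\,F[n]\,\delta(\Omega)\,dk_2\,dk_3 .
\label{Q}
\end{equation}
We assume that $\W$ is Lipschitz and vanishes unless all four $k_j$ lie in $A$. The squared deep-water coefficient, multiplied by a smooth cut-off, is of this kind. Indeed, in the form given in \cite{webb}, its only vanishing denominators are of the type $|k_1-k_3|-(\omega_1-\omega_3)^2\asymp|k_1-k_3|$, and they come with the factor $(\omega_1-\omega_3)^2$.

The first lemma shows that (\ref{Q}) is finite for bounded $n$.

\begin{lemma}\label{mass}
Uniformly in $k_1\in A$ and $r>0$, the measure $\delta(\Omega)\,dk_2\,dk_3$ gives mass $O(r)$ to the set where $k_2,k_3,k_4\in A$ and $|k_3-k_4|\le r$. In particular, its total mass on the band is bounded.
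\end{lemma}

\begin{proof}
Use the variables $z=(k_3,k_4)$ and put $z_0=(k_1,k_1)$. We have $\nabla_{k_3}\Omega=\nabla\omega(k_2)-\nabla\omega(k_3)$ with $k_2-k_3=k_4-k_1$, and similarly for $k_4$. Hence $|\nabla\Omega|\gtrsim|z-z_0|$ by (\ref{bilip}).

Take a point of the set at distance about $d$ from $z_0$, and a ball of radius $\rho\le cd$ around it, with $c$ small. One directional derivative of $\Omega$ is $\gtrsim d$ throughout the ball, so the ball has mass $O(\rho^3/d)$. With $\rho=c\min(r,d)$, the part of the set at distance about $d$ is covered by $O(d^2/\rho^2)$ such balls. Its mass is therefore $O(dr)$. Now sum over dyadic $d\lesssim1$.
\end{proof}

We also need a standard form of integration by parts. Let $|t|\ge1$, and let $a$ be compactly supported in $\R^2$ with derivatives of order $p\le3$ bounded by $C|t|^{p/2}$. Let $\psi$ be real, with derivatives of orders two to four bounded on $\operatorname{supp}a$. Then
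\begin{equation}
\Big|\int a\,e^{it\psi}dq\Big|\lesssim\int_{\operatorname{supp}a}\big(1+|t|^{1/2}|\nabla\psi|\big)^{-3}dq .
\label{parts}
\end{equation}
To see this, pass to the variable $|t|^{1/2}q$, in which $\vartheta=t\psi$ has bounded derivatives of orders two to four. The operator $(1-i\nabla\vartheta\cdot\nabla)/(1+|\nabla\vartheta|^2)$ fixes $e^{i\vartheta}$. Its coefficients and their first three derivatives are $O((1+|\nabla\vartheta|)^{-1})$. Three integrations by parts give (\ref{parts}).

For smooth $a,b$ supported in $A'$, define
\[
h_K(q)=\omega(q)+\omega(K-q),\qquad Y(K,t)=\int a(q)b(K-q)e^{ith_K(q)}dq .
\]
By (\ref{bilip}), $|\nabla h_K|\gtrsim|2q-K|$ on the support, so (\ref{parts}) gives
\begin{equation}
|Y(K,t)|\lesssim\|a\|_{C^3}\|b\|_{C^3}(1+|t|)^{-1}.
\label{Y}
\end{equation}
The Lorentzian $P_\Gamma(y)=\Gamma/\big(\pi(\Gamma^2+y^2)\big)$ has Fourier transform $e^{-\Gamma|t|}$. Thus, for $\Gamma\le1$ and all $K,E$,
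\begin{equation}
\int\chi(q)\chi(K-q)P_\Gamma\big(E-h_K(q)\big)\,dq\lesssim\log(2/\Gamma).
\label{log}
\end{equation}

\section{Quasi-resonances in a finite basin.}

Take a periodic square basin of side $2\pi N$, with $N$ large. The wavevectors lie in $\Lambda=N^{-1}\Z^2$. Any other fixed aspect ratio is handled in the same way, because (\ref{hyp}) survives a linear change of variables. For functions of one or two modes, put
\[
\|G\|_1=N^{-2}\sum_{k\in A\cap\Lambda}|G(k)|,\qquad
\langle G\rangle=N^{-4}\sum_{k_1,k_2\in A\cap\Lambda}G(k_1,k_2).
\]

For an incoming pair $(k_1,k_2)$ and a bounded interval $J$ of detunings, we measure the effect of discreteness by
\[
D_J(k_1,k_2)=\sup_W\Big|\sum_{k_3\in\Lambda}W(k_3)1_J(\Omega)-N^2\int W(k_3)1_J(\Omega)\,dk_3\Big| .
\]
The supremum is over weights with $\|W\|_{C^6}\le1$ that are supported where $k_3,k_4\in A$.

\begin{theorem}\label{pairs}
For every $\eps>0$ and every bounded interval $J$,
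\[
\langle D_J\rangle\lesssim N^\eps\,(1+N^2|J|)^{1/2}.
\]
\end{theorem}

The continuum count is typically of order $N^2|J|$, so the error is its square root up to $N^\eps$. We begin the proof with the linear wave field
\[
u_a(t,x)=\sum_{k\in\Lambda}a(k)e^{i(k\cdot x+t\omega(k))},
\]
where $a$ is smooth and supported in $A'$. A bar denotes the mean over the basin.

\begin{lemma}\label{moment}
Fix $c_0>0$. For $c_0N\le T\le N^2$,
\[
\int_{T\le|t|\le2T}\overline{|u_a|^4}\,dt\lesssim N^{4+\eps}\,T\,\|a\|_{C^3}^4 .
\]
\end{lemma}

We use \cite[Theorem 1.1]{bd} with $n=3$ and $p=4$, in the following form. Cover a compact $C^2$ surface in $\R^3$ with nonzero Gaussian curvature, of either sign, by boundedly overlapping caps $\tau$ of size $\rho$. If $G_\tau$ has Fourier support within $O(\rho^2)$ of $\tau$, then
\begin{equation}
\Big\|\sum_\tau G_\tau\Big\|_{L^4(\R^3)}^4\lesssim\rho^{-2-\eps}\sum_\tau\|G_\tau\|_{L^4(\R^3)}^4 .
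\label{dec}
\end{equation}
The theorem is stated there for Fourier projections on boxes. The form (\ref{dec}) follows because these projections are uniformly bounded on $L^4$ and each box meets $O(1)$ of the supports. By (\ref{hyp}), it applies to the graph of $\omega$ over a band.

\begin{proof}[Proof of Lemma \ref{moment}]
Normalize $\|a\|_{C^3}=1$ and put $\rho=\min(1,N/T)$. Then
\[
\rho\asymp N/T,\qquad \rho\ge1/N,\qquad 1/T\lesssim\rho^2 .
\]
By a smooth partition of unity, split $a$ into $O(\rho^{-2})$ pieces $a_\tau$ supported in boundedly overlapping discs of radius $\rho$. Their derivatives of order $p\le3$ are $O(\rho^{-p})$. We claim that the corresponding packets $u_\tau$ satisfy
\begin{equation}
|u_\tau(t,x)|\lesssim\frac{N^2}{|t|}\Big(1+\frac{|t|}{T}\Big)^2\qquad(t\ne0).
\label{packet}
\end{equation}
For $|t|\le\rho^{-2}$ this holds because the sum has $O(N^2\rho^2)$ terms. For $|t|>\rho^{-2}$, Poisson summation gives
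\[
u_\tau=N^2\sum_v\int a_\tau(q)e^{it(\omega(q)-v\cdot q)}dq,\qquad v\in(2\pi N\Z^2-x)/t ,
\]
and (\ref{parts}) applies to each integral. By (\ref{bilip}) each is $O(1/|t|)$, and $\nabla\omega$ maps the support of $a_\tau$ into a disc of radius $C\rho$ about some $v_0$. If $|v-v_0|\ge2^jC\rho$ with $j\ge1$, the integral is
\[
\lesssim\rho^2\big(|t|^{1/2}2^j\rho\big)^{-3}\le8^{-j}/|t| .
\]
The points $v$ have spacing $2\pi N/|t|$, so $O(4^j(1+|t|/T)^2)$ of them lie within $2^{j+1}C\rho$ of $v_0$. Summing over $j$ proves (\ref{packet}).

Choose Schwartz functions $\zeta$ on $\R$ and $\xi$ on $\R^2$ with compactly supported Fourier transforms, such that $\zeta(0)=0$, $|\zeta(t)|\ge1$ for $1\le|t|\le2$, and $|\xi|\ge1$ on $[0,2\pi]^2$. Set
\[
G_\tau=\zeta(t/T)\,\xi(x/N^2)\,u_\tau .
\]
Its Fourier support is within $O(T^{-1}+N^{-2})=O(\rho^2)$ of the cap $\tau$. The zero of $\zeta$ cancels the singularity in (\ref{packet}), so
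\[
\|G_\tau\|_4^4\lesssim N^4\,T\,(N^2/T)^4 .
\]
By (\ref{dec}),
\[
\Big\|\sum_\tau G_\tau\Big\|_4^4\lesssim\rho^{-4-\eps}N^4\,T\,(N^2/T)^4\lesssim N^{8+\eps}T .
\]
By periodicity in $x$, the left side is at least a constant times $N^4$ times the integral in the lemma.
\end{proof}

For $K\in\Lambda$, let
\[
X(K,t)=N^{-2}\sum_{q\in\Lambda}a(q)b(K-q)e^{ith_K(q)}
\]
be the lattice version of $Y$. Both vanish except for $O(N^2)$ values of $K$.

\begin{lemma}\label{variance}
For $0<T\le N^2$,
\[
N^{-2}\sum_{K\in\Lambda}\int_{|t|\le T}|X-Y|^2dt\lesssim N^{\eps-2}\,T\,\|a\|_{C^3}^2\|b\|_{C^3}^2 .
\]
\end{lemma}

\begin{proof}
Normalize both norms to one. By Poisson summation,
\[
X-Y=\sum_{\ell\in\Z^2\setminus0}\int a(q)b(K-q)e^{i(th_K(q)-2\pi N\ell\cdot q)}dq .
\]
If $|t|\le c_0N$ with $c_0$ small, the phase has gradient at least $N|\ell|$ and higher derivatives $O(N)$. Three integrations by parts give $|X-Y|\lesssim N^{-3}$, which is enough in this range.

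For $c_0N<|t|\le T$ we estimate $X$ and $Y$ separately. By (\ref{Y}), $Y$ contributes $O(1/N)=O(T/N^2)$. Since $u_au_b=N^2\sum_KX(K,t)e^{iK\cdot x}$, Parseval's identity gives
\[
N^{-2}\sum_K|X|^2=N^{-6}\,\overline{|u_au_b|^2}.
\]
By Cauchy--Schwarz and Lemma \ref{moment} on dyadic time intervals, $X$ contributes $O(N^{\eps-2}T)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{pairs}]
Put $K=k_1+k_2$ and $E=\omega_1+\omega_2$, so that $\Omega=E-h_K(k_3)$. Put also $\eta=N^{-2}$.

\emph{Reduction to fixed weights.} Expanding $W$ in a Fourier series on a fixed square containing $A'$, we can write
\[
W(q)=\sum_{\ell\in\Z^2}c_\ell\,a_\ell(q)\chi(K-q),\qquad|c_\ell|\lesssim(1+|\ell|)^{-6}.
\]
Here $a_\ell$ is $\chi$ times a plane wave. It does not depend on the pair or on $W$, and $\|a_\ell\|_{C^3}\lesssim(1+|\ell|)^3$.

Fix $a=a_\ell$ and take $b=\chi$. Let $\sigma_K$ be the image under $h_K$ of the measure
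\[
a(q)\chi(K-q)\Big(N^{-2}\sum_{q'\in\Lambda}\delta_{q'}-dq\Big).
\]
Its Fourier transform is $X-Y$. Since $\sum_\ell(1+|\ell|)^{-3}$ converges, it suffices to prove
\begin{equation}
\big\langle|\sigma_K*1_J|(E)\big\rangle\lesssim(1+|\ell|)^3N^\eps\big(\eta+(\eta|J|)^{1/2}\big).
\label{goal}
\end{equation}

\emph{Sampling at the energies of lattice pairs.} Let $\mu_K$ and $\nu_K$ be the images under $h_K$ of the lattice measure $N^{-2}\sum\delta_{q'}$ and of $dq$, each weighted by $\chi(q)\chi(K-q)$. They are positive, and $|\sigma_K|\le\mu_K+\nu_K$. For a family of functions $G_K$ on $\R$, put
\[
\|G\|^2=N^{-2}\sum_K\int|G_K(y)|^2dy .
\]
The kernel $P_\eta$ is bounded by a constant times its convolution with the Fej\'er kernel whose spectrum is $[-N^2,N^2]$. Positivity, Plancherel's theorem, (\ref{Y}) and Lemma \ref{variance} with both weights equal to $\chi$ therefore give
\begin{equation}
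\|\mu*P_\eta\|+\|\nu*P_\eta\|\lesssim N^\eps .
\label{mu}
\end{equation}
The energies $E$ of the incoming pairs with momentum $K$ are themselves atoms of $\mu_K$. Hence, for $G_K\ge0$,
\begin{equation}
\big\langle(G_K*P_\eta)(E)\big\rangle\le N^{-2}\sum_K\int G_K\,(\mu_K*P_\eta)\,dy\lesssim N^\eps\|G\| .
\label{sample}
\end{equation}

\emph{Smoothing the interval.} Let $\theta$ be a Schwartz function with integral one and spectrum in $[-1,1]$, and let $\varphi=1_J*\eta^{-1}\theta(\cdot/\eta)$. For every $y$,
\[
|1_J(y)-\varphi(y)|\lesssim\eta\sum_{y_0\in\partial J}(P_\eta*P_\eta)(y-y_0),
\]
because $P_\eta*P_\eta=P_{2\eta}$. Apply (\ref{sample}) to the two translates of $(\mu_K+\nu_K)*P_\eta$. By (\ref{mu}), $1_J-\varphi$ contributes $O(N^\eps\eta)$ to (\ref{goal}).

The function $\sigma_K*\varphi$ has spectrum in $[-N^2,N^2]$. It is reproduced by convolution with a Schwartz kernel of width $\eta$, so $|\sigma_K*\varphi|\lesssim|\sigma_K*\varphi|*P_\eta$. By (\ref{sample}), it contributes $O(N^\eps\|\sigma*\varphi\|)$. Finally,
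\[
\|\sigma*\varphi\|^2\lesssim N^{-2}\sum_K\int_{|t|\le N^2}\min(|J|^2,t^{-2})\,|X-Y|^2dt\lesssim(1+|\ell|)^6N^\eps\eta|J| .
\]
The last step is Lemma \ref{variance}, applied on $|t|\le\min(N^2,1/|J|)$ and on dyadic ranges above it. This proves (\ref{goal}).
\end{proof}

We next pass from intervals to line shapes. Let $N^{-2+\beta}\le\Gamma\le1$. Suppose that $\Psi(k_3,s)$ is supported where $k_3,k_4\in A$, tends to zero as $|s|\to\infty$, and satisfies $\|\partial_s\Psi(\cdot,s)\|_{C^6}\le M/(1+s^2)$. It may depend on the pair in any way. With $J_s=[0,s)$ for $s>0$ and $J_s=(s,0)$ for $s<0$,
\[
\Psi(k_3,y)=-\int\operatorname{sgn}(s)\,\partial_s\Psi(k_3,s)\,1_{J_s}(y)\,ds .
\]
It follows that
\begin{equation}
\Big|\frac1{N^2\Gamma}\sum_{k_3\in\Lambda}\Psi(k_3,\Omega/\Gamma)-\frac1\Gamma\int\Psi(k_3,\Omega/\Gamma)\,dk_3\Big|\le M\,\E(k_1,k_2),
\label{shape}
\end{equation}
where, by Theorem \ref{pairs} with $\eps=\beta/4$,
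\begin{equation}
\E=\frac1{N^2\Gamma}\int\frac{D_{\Gamma J_s}}{1+s^2}\,ds,\qquad
\langle\E\rangle\lesssim\frac{N^{\beta/4}}{(N^2\Gamma)^{1/2}}\le N^{-\beta/4}.
\label{err}
\end{equation}

One consequence is that a small set of pairs carries little interaction. If $\mathcal B$ is any set of at most $pN^4$ lattice pairs, then, summing over quartets in the band,
\begin{equation}
N^{-6}\sum_{(k_3,k_4)\in\mathcal B}P_\Gamma(\Omega)\lesssim p\log N+N^{-\beta/4}.
\label{thin}
\end{equation}
Indeed, by symmetry we may impose $(k_1,k_2)\in\mathcal B$ instead. For each pair, (\ref{shape}) for the band $A'$ and (\ref{log}) give $N^{-2}\sum_{k_3}P_\Gamma(\Omega)\lesssim\log N+\E$. Now use (\ref{err}).

We can now locate the threshold for the unweighted count. For a given pair, let $Z$ be the number of lattice points in the set $\{k_3:\ k_3,k_4\in A,\ |\Omega|\le\Gamma\}$, and let $V$ be the area of this set.

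\begin{corollary}\label{sharp}
(i) For each $\beta>0$ there is $c>0$ such that, if $N^{-2+\beta}\le\Gamma\le1$, then
\[
Z=N^2V\,\big(1+O(N^{-c})\big)
\]
for all but a fraction $O(N^{-c})$ of the pairs in the band.

(ii) There is $c_1>0$ such that, if $\Gamma\le c_1N^{-2}/\log N$, then $|Z-N^2V|\ge N^2V$ for every pair. This is so whether or not the trivial solutions $k_3=k_1,k_2$ are counted.
\end{corollary}

\begin{proof}
(i) Choose smooth $W_-\le1_A(k_3)1_A(k_4)\le W_+$ with $C^6$ norms $O(r^{-6})$, which differ only where $k_3$ or $k_4$ is within $r$ of $\partial A$. Then
\[
|Z-N^2V|\le\sum_{k_3}(W_+-W_-)1_{|\Omega|\le\Gamma}+Cr^{-6}D_{[-\Gamma,\Gamma]} ,
\]
with $D$ taken for $A'$. Use $1_{|\Omega|\le\Gamma}\le2\pi\Gamma P_\Gamma(\Omega)$, (\ref{thin}) and Theorem \ref{pairs}. With $r=N^{-\beta/28}$ they give
\[
\langle|Z-N^2V|\rangle\lesssim N^2\Gamma\,(r\log N+r^{-6}N^{-\beta/4})\lesssim N^{2-\beta/29}\,\Gamma .
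\]
Put $d=N^{-\beta/116}$. Discard the fraction $O(d)$ of pairs for which $|k_1-k_2|<d$ or one of the two modes is within $d$ of $\partial A$. For the other pairs, $\Omega=0$ and $|\nabla_{k_3}\Omega|\gtrsim d$ at $k_3=k_1$. The resonance curve near that point is then a graph of length $\gtrsim d$. Since $\Omega$ is Lipschitz, $V\gtrsim d\min(d,\Gamma)\ge d^2\Gamma$. By Markov's inequality, the fraction of these pairs with $|Z-N^2V|>dN^2V$ is $O(d^{-3}N^{-\beta/29})=O(d)$.

(ii) By (\ref{log}), $V\lesssim\Gamma\log(2/\Gamma)$. Thus $N^2V\le1/2$ for small $c_1$, while $Z$ is a nonnegative integer.
\end{proof}

\section{Wave kinetics in finite basins.}

In a finite basin the frequency delta function is replaced by a line of width $\Gamma$. We call $\Phi(k_1,k_2,k_3,s)$ an \emph{admissible kernel of size $M$} if it vanishes unless all four $k_j$ lie in $A$, is $C^1$ in $s$, and satisfies
\[
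|\Phi|+|\partial_s\Phi|+\operatorname{Lip}\Phi(\cdot,s)\le M/(1+s^2).
\]
This includes a Lorentzian whose width varies with the quartet, $\Phi=\W w/(\pi(w^2+s^2))$, where $w(k_1,k_2,k_3)\asymp1$ is Lipschitz. It also includes the line $\Phi=2\W\sin^2(s/2)/(\pi s^2)$ of time-dependent perturbation theory, for which $\Gamma$ is the inverse of the elapsed time. Define
\begin{align*}
S_N[\Phi](k_1)&=\frac1{N^4\Gamma}\sum_{k_2,k_3\in\Lambda}\Phi(k_1,k_2,k_3,\Omega/\Gamma),\\
I[\Phi](k_1)&=\iint\Big(\int\Phi\,ds\Big)\delta(\Omega)\,dk_2\,dk_3 .
\end{align*}

\begin{theorem}\label{sum}
For each $\beta>0$ there is $c>0$ such that, for $N^{-2+\beta}\le\Gamma\le N^{-\beta}$ and every admissible kernel of size $M$,
\[
\|S_N[\Phi]-I[\Phi]\|_1\lesssim MN^{-c}.
\]
\end{theorem}

\begin{proof}
Take $M=1$, and let $r\ge1/N$ be small. Mollify $\Phi$ at scale $r$ in $(k_1,k_2,k_3)$. Multiply the result by a smooth cut-off that vanishes for $|k_3-k_4|\le r$ and equals one for $|k_3-k_4|\ge2r$, and call the product $\Psi$. It is supported on quartets in $A'$, and
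\[
|\Phi-\Psi|\lesssim\big(r+1_{|k_3-k_4|\le2r}\big)/(1+s^2).
\]
By (\ref{thin}) and Lemma \ref{mass},
\[
\|S_N[\Phi-\Psi]\|_1\lesssim r\log N+N^{-\beta/4},\qquad|I[\Phi-\Psi]|\lesssim r .
\]

The wavevector derivatives of order $p$ of $\Psi$ and of $\partial_s\Psi$ are $O(r^{-p}/(1+s^2))$. By (\ref{shape}) and (\ref{err}), the sum over $k_3$ in $S_N[\Psi]$ can be replaced by an integral at a cost $O(r^{-6}N^{-\beta/4})$ in $\|\cdot\|_1$. By the coarea formula, the result is
\[
N^{-2}\sum_{k_2\in\Lambda}\int G(k_1,k_2,\Gamma s,s)\,ds ,
\]
where
\[
G(k_1,k_2,y,s)=\int\Psi\,\delta(\Omega-y)\,dk_3=\frac1{2\pi}\int e^{-ity}\int\Psi\,e^{it\Omega}dk_3\,dt .
\]
On the support of $\Psi$ we have $|\nabla_{k_3}\Omega|\gtrsim r$ by (\ref{bilip}). Three integrations by parts in $k_3$ show that $G$, $\partial_yG$ and $\nabla_{k_2}G$ are $O(r^{-C}/(1+s^2))$ for an absolute constant $C$.

Replacing $\Gamma s$ by $0$ therefore costs $O(r^{-C}\Gamma^{1/2})$, and replacing the sum over $k_2$ by an integral costs $O(r^{-C}/N)$. What remains is $I[\Psi]$. The total error is
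\[
O\big(r\log N+r^{-6}N^{-\beta/4}+r^{-C}(N^{-\beta/2}+N^{-1})\big).
\]
It remains to take for $r$ a sufficiently small negative power of $N$.
\end{proof}

We turn to the evolution. Time is now measured in units of the kinetic time and the spectrum is of order one, so the wave amplitude enters only through $\Gamma$. Let $\Phi_t$ be admissible kernels of bounded size, continuous in $t$, with $\int\Phi_t\,ds=\W$. Put $Q_N[n]=S_N[\Phi_tF[n]]$, which makes sense for any lattice spectrum. Let $\gamma$ and $f$ be continuous functions on $A$ that describe forcing and damping. We compare
\begin{align}
\dot n&=Q_N[n^B]+\gamma n+f&&\text{on }A\cap\Lambda,\label{lattice}\\
\dot m&=Q[m]+\gamma m+f&&\text{on }A.\label{cont}
\end{align}
Here $n^B=\min(B,\max(n,0))$, and the cap $B$ is fixed but arbitrary. The cap makes (\ref{lattice}) globally solvable. It has no effect on any solution that stays between $0$ and $B$.

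\begin{theorem}\label{evol}
Let $m$ be a continuous solution of (\ref{cont}) on $[0,t_*]\times A$ with $0\le m\le B$, and let $\varpi$ be its modulus of continuity in $k$. If $N^{-2+\beta}\le\Gamma\le N^{-\beta}$, then every solution of (\ref{lattice}) satisfies
\[
\sup_{t\le t_*}\|n(t)-m(t)\|_1\le C\big(\|n(0)-m(0)\|_1+N^{-c}+\varpi(N^{-c})\big).
\]
The constants $C,c>0$ do not depend on $N$, $\Gamma$ or $n$.
\end{theorem}

\begin{proof}
Let $R(k_1)=N^{-4}\sum_{k_2,k_3}P_\Gamma(\Omega)\prod_{j=1}^4\chi(k_j)$. By Theorem \ref{sum} for $A'$ and Lemma \ref{mass}, $R\le C+R'$ with $\|R'\|_1\lesssim N^{-c}$.

Let $n',n''$ be lattice spectra with values in $[0,B]$. Then $|F[n']-F[n'']|\lesssim\sum_j|n'_j-n''_j|$. The kernel $\Gamma^{-1}|\Phi_t|$ is bounded by a constant times the summand of $R$. The exchanges $1\leftrightarrow2$ and $(1,2)\leftrightarrow(3,4)$ preserve that summand and move any index to the first place. Hence
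\begin{equation}
\|Q_N[n']-Q_N[n'']\|_1\lesssim\|(n'-n'')R\|_1\lesssim\|n'-n''\|_1+N^{-c}.
\label{stab}
\end{equation}

At each time define
\[
m_r(k)=\min\Big(B,\ \inf_{k'\in A}\big(m(k')+B|k-k'|/r\big)\Big).
\]
This function has Lipschitz constant $B/r$, and $|m_r-m|\le\varpi(r)$ on $A$. Theorem \ref{sum}, applied to $\Phi_tF[m_r]$, gives $\|Q_N[m_r]-Q[m_r]\|_1\lesssim N^{-c}/r$. Lemma \ref{mass} gives $|Q[m_r]-Q[m]|\lesssim\varpi(r)$. Combining these with (\ref{stab}) and $|n^B-m|\le|n-m|$, we get
\begin{equation}
\|Q_N[n^B]-Q[m]\|_1\lesssim\|n-m\|_1+\varpi(r)+N^{-c}/r .
\label{cons}
\end{equation}
Take $r=N^{-c/2}$, subtract (\ref{cont}) from (\ref{lattice}), apply Gronwall's inequality and rename $c$.
\end{proof}

A solution $m$ of this kind exists, at least for a short time, for all continuous data with $0<m(0)<B$. Indeed, by Lemma \ref{mass} $Q$ is a bounded cubic map for the supremum norm. It preserves continuity, because $Q[m]$ is a uniform limit of smooth functions $I[\Psi]$ as in the proof of Theorem \ref{sum}. Picard iteration therefore applies.

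Some lower limit on $\Gamma$ is necessary for the collision sum as well. Take a Lorentzian of constant width, a nonnegative $\W$ with the usual exchange symmetries, and a smooth $m>0$. Symmetrization gives
\[
N^{-2}\sum_{k_1}\frac{Q_N[m]}{m_1}=\frac1{4N^6}\sum_{k_1,k_2,k_3}\W\,P_\Gamma(\Omega)\,\frac{F[m]^2}{m_1m_2m_3m_4}.
\]
For isotropic $\omega$, the mirror quartets $(x,y),(x',-y)\to(x,-y),(x',y)$ are exactly resonant. They belong to the angle resonances of \cite{kart}. If $\W F[m]\ne0$ at one such quartet, then $\gtrsim N^3$ lattice quartets contribute $\gtrsim1/\Gamma$ each. The right side is then $\gtrsim1/(N^3\Gamma)$, and convergence fails for $\Gamma\ll N^{-3}$.

\section{Behavior implied by the new threshold.}

Consider widths $N^{-2+\beta}\le\Gamma\ll N^{-1}$. Here the sandpile model sets the collision term to zero, so the spectrum changes only through forcing and damping. By Theorem \ref{evol}, the lattice kinetic equation retains the whole of Hasselmann's term. The two predictions differ at order one on the kinetic time scale whenever $Q[m(0)]\ne0$. In the limit $N\to\infty$ there is no transition at $\Gamma=1/N$. At that width a typical pair has about $N$ partners, and smoothly weighted counts of them have relative error $O(N^{-1/2+\eps})$.

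Stationary states behave in the same way. Suppose that stationary solutions of (\ref{lattice}) converge in $\|\cdot\|_1$ to a continuous $m$ with $0\le m\le B$. Then (\ref{cons}) gives $Q[m]+\gamma m+f=0$. Thus discreteness creates no additional continuous stationary spectrum in this range of widths.

The rest of this section converts widths into amplitudes. This step is a scaling estimate and is not part of the theorems. It uses the assumptions of \cite{naz}: interactions are local in scale, and the broadening is the inverse kinetic time. With gravity $g$ restored and grid spacing $\kappa=2\pi/L$,
\[
\Gamma\sim\alpha^4\sim g^{-10}\omega^{18}n^2,\qquad N=k/\kappa=\omega^2/(g\kappa).
\]
The condition $\Gamma\sim1/N$ gives the values of \cite{naz}, namely $\alpha_c\sim(\lambda/L)^{1/4}$ and $n_c\sim g^{11/2}\kappa^{1/2}\omega^{-10}$. Our theorems exclude freezing by a shortage of resonances unless $\Gamma\le N^{-2+o(1)}$. Up to factors $N^{o(1)}$, therefore,
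\begin{equation}
\alpha_c\lesssim(\lambda/L)^{1/2},\qquad n_c\lesssim g^6\kappa\,\omega^{-11}.
\label{new}
\end{equation}
By Corollary \ref{sharp}, the right sides are also the levels at which a typical pair of modes stops resolving its resonance curve. For the energy spectrum in frequency, the exponent $-6$ becomes $-7$.

In units with $g=1$, the Zakharov--Filonenko spectrum \cite{zf} with flux $\Pi$ is $n\sim\Pi^{1/3}\omega^{-8}$. It lies above the bound (\ref{new}) for
\[
\omega\gg\kappa^{1/3}\Pi^{-1/9},
\]
whereas the grid-spacing criterion requires $\omega\gg\kappa^{1/4}\Pi^{-1/6}$. At a fixed forcing frequency, the flux that suffices to resolve the resonances therefore decreases with basin size as $L^{-3}$ instead of $L^{-3/2}$.

\section{Discussion}

We have determined how narrow the four-wave resonances can be before a typical pair of modes detects the lattice. The conclusions are as follows.
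\begin{itemize}
\item The threshold is $\Gamma=N^{-2+o(1)}$, the mean spacing of the eigenfrequencies of the basin. It is the same for every depth and aspect ratio, and no Diophantine condition is needed.
\item Above this threshold, for Lipschitz interaction coefficients such as the deep-water one, the collision sum and the bounded solutions of the lattice kinetic equation have Hasselmann's limit.
\item In terms of amplitudes, the $\omega^{-10}$ spectrum lies a factor $N^{1/2}$ above the level at which quasi-resonances become scarce.
\end{itemize}

The results have definite limits. They concern a fixed band and averages over modes, so a vanishing fraction of exceptional modes is allowed. This is also the reason for the cap in Theorem \ref{evol}. The exponent $2$ is optimal for pairs. For the full collision sum on the square lattice we have only placed the critical exponent between $2$ and $3$, which is why (\ref{new}) is an inequality.

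We have also taken the broadened kinetic equation as given, and have not derived it from the Euler equations. Our constants are not explicit. The theorems therefore do not contradict the bursts reported in \cite{lnp}. They suggest that such bursts come from moderate values of $N$ at the forcing scale, or from phase correlations that a kinetic closure omits.

Finally, the proofs use only (\ref{hyp}). They apply equally to other two-dimensional four-wave systems, including every power law $\omega=|k|^p$ with $p\ne0,1$.

\end{document}
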